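\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}{Question}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\dseq}{\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Dir}{\mathsf{Dir}}

\begin{document}
\title[The switch chain on connected graphs]{Rapid mixing of the switch chain on connected graphs with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
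A switch replaces two edges of a graph by two other edges on the same four vertices, and preserves every degree. The connected switch chain performs random switches, rejecting those that would make the graph non-simple or disconnected. It is the standard method for generating connected graphs with prescribed degrees.

We prove that this chain mixes in time $n^{O(1)}$ for every sequence $(d_1,\ldots,d_n)$ that has a connected realization. No assumption is made on the maximum degree, the number of edges or the number of leaves. The corresponding statement without the connectivity constraint, the Kannan--Tetali--Vempala conjecture, was proved recently and is an input to our argument; the difficulty is that the connected realizations may be exponentially rare. Our main new tool is a spectral gap bound for a chain that adds and deletes edges subject to upper bounds on the degrees and on the number of tree components.
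\end{abstract}

\keywords{Random graphs, degree sequences, connectivity, switching, mixing time}
\subjclass[2020]{05C80, 60J10, 68W20}
\maketitle
\tableofcontents

\section{Introduction}

Graphs are labelled and simple unless we call them multigraphs. For a sequence $\dseq=(d_1,\ldots,d_n)$ of positive integers, let $\cG_\dseq$ be the set of graphs on $[n]$ in which each vertex $v$ has degree $d_v$, and let $\cC_\dseq$ be the set of connected members of $\cG_\dseq$. A \emph{switch} deletes two disjoint edges $ab,cd$ and inserts two edges $ac,bd$ that were absent.

The \emph{connected switch chain} on $\cC_\dseq$ stays put with probability $1/2$. Otherwise it chooses four vertices, and an ordered pair of distinct perfect matchings on them, uniformly at random. It replaces the first matching by the second if this is a switch and the resulting graph is connected. The chain is symmetric, and Taylor \cite{Tay} showed that it is irreducible. Let $t_{\rm mix}(\dseq,\varepsilon)$ be the number of steps after which, from every starting graph, it is within total variation distance $\varepsilon$ of the uniform distribution.

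\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $n\ge4$, all $\dseq=(d_1,\ldots,d_n)$ with $\cC_\dseq\ne\varnothing$ and all $\varepsilon\in(0,1/2]$,
\[
t_{\rm mix}(\dseq,\varepsilon)\le n^C\log(1/\varepsilon).
\]
\end{thm}

A starting graph can be found in polynomial time, by taking any realization and merging its components with switches. This gives the following corollary.

\begin{cor}
Given $\dseq$ with $\cC_\dseq\neq\varnothing$, one can sample from within total variation distance $\varepsilon$ of the uniform distribution on $\cC_\dseq$ in time polynomial in $n$ and $\log(1/\varepsilon)$.
\end{cor}

To see why connectivity matters, consider $k$ vertices of degree $4$ and $k$ leaves. The probability that a random pairing of the half-edges joins no two leaves is $e^{-\Omega(k)}$, while the probability that it gives a simple graph is bounded below. So $|\cC_\dseq|\le e^{-\Omega(k)}|\cG_\dseq|$. Rejection sampling therefore takes exponential time, and expansion of $\cG_\dseq$ does not exclude bottlenecks in $\cC_\dseq$.

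The obstruction in this example comes from components that are trees. Our way around it rests on the next theorem. We write $(x)_k=x(x-1)\cdots(x-k+1)$, and count isolated vertices as trees.

\begin{thm}\label{thm:intro2}
Fix integers $d_1,\ldots,d_n\ge3$ and $0<\lambda\le1/52$. Consider the graphs $G$ on $[n]$ that have $\deg_G(v)\le d_v$ for all $v$ and at most $250$ tree components. Delete each edge at rate $1$ and add each non-edge $uv$ at rate $\lambda(d_u-\deg_G(u))(d_v-\deg_G(v))$, suppressing moves that leave this set of graphs. The resulting chain is reversible for the weights $\lambda^{|E(G)|}\prod_v(d_v)_{\deg_G(v)}$, and its spectral gap is at least $\lambda/(\sum_vd_v)^2$.
\end{thm}

\subsection{Two questions}

The exponent given by our proof is large, and we have not computed it. Experiments suggest that the truth is much smaller \cite{GMZ,VL}.

\begin{qn}
Is $t_{\rm mix}(\dseq,1/4)=O(n^8)$, matching the bound of \cite{OAI} for the chain on $\cG_\dseq$?
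\end{qn}

A \emph{flip} is a switch along a path with three edges, and it never disconnects a graph. Flips do not connect $\cC_\dseq$ for every $\dseq$, but one may ask whether this is the only obstruction.

\begin{qn}
Does the flip chain mix in polynomial time whenever it is irreducible on $\cC_\dseq$?
\end{qn}

\subsection{Related work}

The study of the switch chain on $\cG_\dseq$ and its bipartite analogue was begun by Kannan, Tetali and Vempala \cite{KTV}. Rapid mixing was proved for regular sequences by Cooper, Dyer and Greenhill \cite{CDG}, and later under stability conditions \cite{AK,EGMMSS}. In 2026 it was proved for all bipartite sequences by Fu, Qin and Wang \cite{FQW}, and for all graphical sequences in a preprint of OpenAI \cite{OAI}.

Much less was known for $\cC_\dseq$. Gkantsidis, Mihail and Zegura \cite{GMZ} proposed the connected switch chain as a generator of power-law networks, which typically have many leaves, and Viger and Latapy \cite{VL} gave a fast implementation. Both papers assess the mixing time empirically; see \cite[Section 6.6.2]{Gre} for a survey and \cite{HM} for an alternative based on weighted samples. The closest rigorous results are those of Feder, Guetz, Mihail and Saberi \cite{FGMS}, for regular graphs and certain irregular families, and of Cooper, Dyer, Greenhill and Handley \cite{CDGH}, who obtained a much better polynomial for regular graphs of even degree. These works treat flips as well, and proceed by comparison with the chain on $\cG_\dseq$. The comparison in \cite{CDGH} uses a polynomial-to-one map $\cG_\dseq\to\cC_\dseq$, and in the example above no such map exists. For bounds on the probability of connectivity, see \cite{ARY}.

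Several of our techniques come from earlier work. The Bochner identity in Section~\ref{sec:gap} is of the kind introduced by Boudou, Caputo, Dai Pra and Posta \cite{BCDP}; Chen and Liu \cite{CL} recently applied this method to matroid intersection. The observation that parallel classes of a matroid give a positive semidefinite form is central to \cite{ALOV}. We account for vertices of degree two by a permutation and a composition, as do Addario-Berry and Crudele \cite[Section 5]{AC}; see also \cite{JPRR}. The zero-freeness argument in Section~\ref{sec:stable} goes back to Heilmann and Lieb \cite{HL} and Wagner \cite{Wag}, and its use for mixing is due to Alimohammadi, Anari, Shiragur and Vuong \cite{AASV}. Other sources are credited where they are used.

\subsection{Notation}

We usually write $\cG$ and $\cC$ for $\cG_\dseq$ and $\cC_\dseq$. The number of tree components of a multigraph $G$ is $t(G)$. For a vector $r$ of nonnegative integers, $|r|=\sum_vr_v$ and $r!=\prod_vr_v!$. Unit vectors are denoted $\mathbf e_v$.

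\emph{Bounded} means bounded by an absolute constant, which may depend on absolute constants fixed earlier. We write $a\lesssim b$ if $a\le n^{O(1)}b$. If also $b\lesssim a$, we write $a\approx b$ and call $a$ and $b$ \emph{comparable}. The distance between two multigraphs is the size of the symmetric difference of their edge multisets, and for vectors we use the $\ell^1$ distance. Objects at bounded distance are \emph{near}.

A \emph{weighted space} is a finite metric space with positive weights $w$, in which balls of bounded radius have $n^{O(1)}$ points. Sets of graphs carry unit weights unless stated otherwise. For a real function $f$ on such a space, put
\[
\Var(f)=\min_{c\in\mathbb R}\sum_xw(x)(f(x)-c)^2,\qquad
\Dir_k(f)=\sum_{\operatorname{dist}(x,y)\le k}\min(w(x),w(y))\,(f(x)-f(y))^2 .
\]
Note that restricting $f$ to a subset cannot increase $\Var(f)$. We write $\Dir$ for $\Dir_k$ with a suitable bounded $k$, and say that the space \emph{mixes} if $\Var(f)\lesssim\Dir(f)$ for all $f$. All such statements are uniform in $\dseq$.

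Finally, for $f:\cC\to\mathbb R$, let $\cE(f)$ be the sum of $(f(X)-f(X'))^2$ over unordered pairs $X,X'\in\cC$ that differ by a switch. Let $\tau(\dseq)$ be the least $\tau\ge0$ such that $\Var(f)\le\tau\cE(f)$ for all $f$.

\subsection{Proof outline}

Each available switch is performed with probability $1/(12\binom n4)$, the chain is lazy, and $|\cC|\le2^{n^2}$. By the usual spectral bound on mixing times \cite[Chapter 12]{LP}, Theorem~\ref{thm:main} follows from
\begin{equation}\label{eq:goal}
\tau(\dseq)\le n^{O(1)}.
\end{equation}
Besides textbook facts we use three results from the literature. One is stated in Section~\ref{sec:stable}, and the others are as follows.

\begin{thm}[\cite{Tay}]\label{thm:taylor}
Any two graphs in $\cC_\dseq$ are joined by a sequence of switches that stays in $\cC_\dseq$.
\end{thm}

\begin{thm}[\cite{OAI}]\label{thm:ktv}
Let $n\ge4$ and let $\dseq\in\{0,\ldots,n-1\}^n$ have at least two realizations. The chain on $\cG_\dseq$ defined as above, but with no connectivity test, has spectral gap at least $1/(24n^2\binom n4)$.
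\end{thm}

In particular, every nonempty $\cG_\dseq$ mixes.

\subsubsection{Skeletons}
In Section~\ref{sec:local} we extend any function on $\cC$, at polynomial cost, to the graphs with boundedly many tree components. In Section~\ref{sec:skel} we remove the pendant paths and suppress the remaining vertices of degree two. What is left is a multigraph that we call the skeleton. The skeletons of connected graphs all have the same number $m$ of edges.

\subsubsection{Two relaxations}
There are thus two constraints on a skeleton: it should have few tree components, and it should have $m$ edges. We can prove mixing if either one is dropped. Section~\ref{sec:gap} keeps the first and lets the number of edges vary. Section~\ref{sec:stable} keeps the second and allows any number of trees.

\subsubsection{A dichotomy}
Consider the total weight of the skeletons with few trees, as a function of the number of edges. If it grows quickly up to $m$, then the first relaxation, truncated at $m$ edges, is concentrated on skeletons with $m-O(1)$ edges. If it does not, a switching argument in Section~\ref{sec:tail} shows that the second relaxation is concentrated on skeletons with $O(1)$ trees. Either way we obtain \eqref{eq:goal} up to a small additive error. In Section~\ref{sec:final} we carry this out, and then remove the error by an induction that deletes one leaf at a time.

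\section{Local comparisons and reconnection}\label{sec:local}

We first record some standard comparison arguments; part (b) is a form of the decomposition method \cite{JSTV}. Two subsets of a weighted space are \emph{linked} if, for at least one of them, each of its points $x$ is near a point $x'$ of the other with $w(x')\gtrsim w(x)$.

\begin{lem}\label{lem:calc}
\leavevmode
\begin{enumerate}
\item[(a)] Mixing is preserved by rescaling the weights, by replacing them with comparable weights, and by taking the image under a map that sends near points to near points. It is also preserved by adding points, each near an old point of comparable weight.
\item[(b)] Let $(\cX_y)$ be disjoint subsets of a weighted space, each of which mixes. Let $w(y)$ be the weight of $\cX_y$ and $\bar f(y)$ the weighted mean of $f$ on it. Then
\[
\sum_y\sum_{x\in\cX_y}w(x)(f(x)-\bar f(y))^2+\sum_{\cX_y,\cX_{y'}\ \mathrm{linked}}\min(w(y),w(y'))(\bar f(y)-\bar f(y'))^2\lesssim\Dir(f).
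\]
In particular, if the indices form a space that mixes, and near indices give linked sets, then $\bigcup_y\cX_y$ mixes.
\item[(c)] An interval of at most $n+1$ integers mixes if $w(s)\gtrsim\min(w(s'),w(s''))$ whenever $s'<s<s''$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the definitions, since each point is near only $n^{O(1)}$ others. In (b), the first sum is bounded by hypothesis. For a linked pair, suitably ordered,
\[
w(y)(\bar f(y)-\bar f(y'))^2\le3\sum_{x\in\cX_y}w(x)\big[(\bar f(y)-f(x))^2+(f(x)-f(x'))^2+(f(x')-\bar f(y'))^2\big].
\]
When this is summed over linked pairs, each point occurs $n^{O(1)}$ times, which bounds the second sum. The last assertion of (b) follows from the law of total variance. For (c), note that $\Var(f)\le\sum_{s'<s''}\min(w(s'),w(s''))(f(s')-f(s''))^2$, and write each difference as a telescoping sum.
\end{proof}

Next we need a local version of Taylor's theorem.

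\begin{lem}\label{lem:localtaylor}
Near graphs $X,X'\in\cC$ are joined by a bounded number of switches within $\cC$. Consequently $\Dir(f)\lesssim\cE(f)$ for $f:\cC\to\mathbb R$.
\end{lem}

\begin{proof}
Assume $X\ne X'$, and let $U$ be the set of endpoints of edges in $X\triangle X'$. Deleting all edges inside $U$ turns $X$ and $X'$ into the same graph $X_0$, every component of which meets $U$. In each component choose a minimal connected induced subgraph containing the vertices of $U$ in that component. Let $Z$ be the union of their vertex sets. Then $X[Z]$ and $X'[Z]$ are connected and have the same degrees.

In each chosen subgraph, all vertices outside $U$ are cut vertices, so every spanning tree has at most $|U|$ leaves. Any family of disjoint stars extends to a spanning tree. This bounds first the maximum degree, and then the number of vertices of degree at least three. Hence $Z$ consists of a bounded set containing $U$, together with boundedly many paths of vertices of degree two that are common to $X[Z]$ and $X'[Z]$.

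On each such path with more than three vertices, contract all but the two end vertices to a single vertex. Apply Theorem~\ref{thm:taylor} to the two resulting graphs, which have bounded order. Expanding the contracted vertices gives boundedly many connected switches, which take $X[Z]$ to $X'[Z]$ except that some expanded paths may be reversed. Each reversal is corrected by one further switch. As $X[Z]$ is induced, these are all switches of the whole graph. The whole graph stays connected because its subgraph on $Z$ does.
\end{proof}

The following map chains components together, as in \cite{FGMS,CDGH}. We order them as in Joyal's proof of Cayley's formula \cite{Joy}, so that the chaining can be undone.

\begin{lem}\label{lem:retract}
Suppose $\sum_vd_v\ge2(n-1)$. There is a map $\Psi:\cG\to\cC$, equal to the identity on $\cC$, with the following property. For each fixed $k$, its restriction to $\{G:t(G)\le k\}$ is $n^{O(1)}$-to-one and sends near graphs to near graphs.
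\end{lem}

\begin{proof}
Let $G_1,\ldots,G_s$ be the components of $G$ that contain cycles. Let $a_i$ be the least vertex of $G_i$ that lies on a cycle, and let $b_i$ be least such that the edge $a_ib_i$ lies on a cycle. Number the components so that $a_1>\cdots>a_s$. Replace the edges $a_ib_i$ by the edges $b_ia_{i+1}$, with indices modulo $s$. This merges $G_1,\ldots,G_s$. Near graphs share all but boundedly many components, so they remain near.

The operation can be inverted once $a_1$ and $b_s$ are known. Delete $b_sa_1$, and list in order the bridges separating $a_1$ from $b_s$, directed away from $a_1$. The list includes $b_ia_{i+1}$ for each $i<s$. Any other listed edge lies on a cycle of some $G_i$, and its head is not $a_i$, so its head exceeds $a_i$. The new edges are therefore exactly those whose head is smaller than $a_1$ and all earlier heads.

At most $t(G)+1$ components remain. While there are several, one of them contains a cycle, since there are at least $n-1$ edges. Switching an edge of this cycle with an edge of another component merges the two. After at most $t(G)$ such switches we reach $\Psi(G)$.
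\end{proof}

For $f:\cC\to\mathbb R$, write $f^*=f\circ\Psi$. The last two lemmas show that, for each fixed $k$,
\begin{equation}\label{eq:extend}
\Dir\big(f^*|_{\{t\le k\}}\big)\lesssim\cE(f).
\end{equation}

\section{The skeleton}\label{sec:skel}

From here until Section~\ref{sec:induction}, we assume that $\cC\neq\varnothing$ and that the number $\ell$ of leaves is at least $10$. Let $B$ be the number of vertices of degree two, and set
\[
V=\{v:d_v\ge3\},\qquad S=\sum_{v\in V}d_v,\qquad m=\frac{S-\ell}2,\qquad W=m+\ell-1 .
\]
The \emph{skeleton} of $G\in\cG$ is the multigraph on $V$ with one edge for each path of $G$, possibly closed, whose ends are in $V$ and whose internal vertices have degree two. Each edge carries a \emph{type}, which is $0$ if the path is a single edge, $2$ if it is closed, and $1$ otherwise. The rest of $G$ consists of \emph{pendant paths} from $V$ to leaves, path components and cycle components. If $G$ has $i$ path components, its skeleton has $m+i$ edges. Since $\cC\ne\varnothing$ and $\ell\ge10$,
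\begin{equation}\label{eq:params}
m\ge|V|-1,\qquad W\ge S/2+4 .
\end{equation}

Give each $v\in V$ a set of $d_v$ half-edges. A \emph{typed pairing} $P$ is a set of disjoint pairs of half-edges, in which loops have type $2$ and every other pair has type $0$ or $1$. Let $D$ be the number of pairs of type $0$, and let $A$ be the sum of the types. We require that $A\le B$ and that no two pairs of type $0$ join the same two vertices. Unpaired half-edges are \emph{free}.

From now on, a skeleton is any typed multigraph $H$ that arises from a typed pairing. We write $|H|$ for its number of edges, $\cH_h$ for the set of skeletons with $h$ edges, and $r(H)=(d_v-\deg_H(v))_{v\in V}$. Edges of different types count as different when measuring distance, and near graphs have near skeletons. Let $c(H)$ be the number of typed pairings that give $H$, and put
\[
w(H)=\kappa\,c(H)\binom{W-D+B-A}{B-A},\qquad\text{where }\kappa=\frac{\ell!\,B!}{\prod_{v\in V}d_v!}.
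\]
For $H\in\cH_m$, let $\cN(H)$ be the set of graphs in $\cG$ with skeleton $H$ and no cycle components. Its members have $t(H)$ tree components, and $\cC$ is the union of the sets $\cN(H)$ with $H$ connected.

\begin{lem}\label{lem:skel}
\leavevmode
\begin{enumerate}
\item[(a)] For $i\ge0$ and $H\in\cH_{m+i}$, exactly $w(H)/(2^ii!)$ graphs in $\cG$ have skeleton $H$ and no cycle components. Allowing cycle components multiplies this number by at most $B+1$.
\item[(b)] Near skeletons have comparable weights.
\item[(c)] Each $\cN(H)$ mixes, and $\cN(H)$ and $\cN(H')$ are linked if $H$ and $H'$ are near.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each graph has $\prod_{v\in V}d_v!$ labellings of its half-edges at $V$. To build a labelled graph, first choose a typed pairing. Then attach leaves to the $\ell-2i$ free half-edges and match the other leaves, in $\ell!/(2^ii!)$ ways. There are now $W+1$ edges, of which $W+1-D$ may be subdivided. Finally choose an order on the vertices of degree two, and a composition of $B-A$ into $W+1-D$ nonnegative parts, which gives the numbers of subdivisions beyond those the types require.

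This proves the formula. The second assertion holds because there are at most $k!$ two-regular graphs on $k$ vertices, and the number of compositions is nondecreasing in $B$.

(b) The number $c(H)$ equals $\prod_{v\in V}d_v!/r(H)!$, divided by $2$ for each loop and by the factorial of each multiplicity. A bounded change to $H$ changes this and the binomial coefficient by polynomial factors.

(c) Fix a typed pairing that gives $H$. The construction in (a) is a constant-to-one map from a product of three symmetric groups onto $\cN(H)$; the third group orders the stars and bars of the composition. An adjacent transposition in any factor changes boundedly many edges. The Cayley graph for these generators has polynomial degree and diameter, so it mixes \cite[Chapter 13]{LP}, and hence so does $\cN(H)$.

Now let $G\in\cN(H)$. Cut out the paths that represent edges of $H\setminus H'$. Build shortest paths of the required types for the edges of $H'\setminus H$, taking vertices of degree two from the removed paths or from paths that can spare them. There are enough of these since $A(H')\le B$. Insert the leftover segments into a pendant path, and move boundedly many pendant paths to restore the degrees. The result lies in $\cN(H')$ and is near $G$.
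\end{proof}

The weights have a useful interpretation. Up to a factor that does not depend on $H$, the weight $w(H)$ is the sum, over the typed pairings $P$ that give $H$, of
\[
\pi(P)=\frac{(W)_D\,(B)_A}{(W+B)_{D+A}}.
\]
This is the probability of a prescribed sequence of colours when balls are drawn without replacement from an urn with $W$ white and $B$ black balls. A pair of type $0$ uses one white ball, a pair of type $1$ uses one black ball, and a loop uses two black balls.

\section{A spectral gap for skeletons with few tree components}\label{sec:gap}

Set $K=250$. Fix $0<\lambda\le1/52$ and an integer $M$ with $|V|-1\le M\le S/2$. Let $\cX$ be the set of typed pairings $P$ with $|P|\le M$ and $t(P)\le K$, and put $\mu(P)=\lambda^{|P|}\pi(P)$. Let $\cL$ be the generator of the reversible chain on $\cX$ that deletes each pair at rate $1$ and adds each typed pair $e$ at rate $\mu(P+e)/\mu(P)$, whenever the result is in $\cX$. This chain projects to a Markov chain on skeletons.

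\begin{thm}\label{thm:gap}
The projected chain has spectral gap at least $\lambda/S^2$. Hence, if $\lambda\gtrsim1$, then $\Var\lesssim\Dir_1$ on $\{H:|H|\le M,\ t(H)\le K\}$ with weights $\lambda^{|H|}w(H)$. Both statements remain true if the condition $t\le K$ is dropped.
\end{thm}

The only property of $W$ that we use is the inequality in \eqref{eq:params}. So Theorem~\ref{thm:intro2} is the case $V=[n]$, $B=0$, $M=\lfloor S/2\rfloor$.

Recall that $|V|-t(\cdot)$ is the rank function of a matroid on the edges of any multigraph on $V$, the \emph{bicircular matroid} \cite{Oxl}. Also, since $d_v\ge3$ on $V$,
\begin{equation}\label{eq:free}
\text{a tree component with $k$ vertices has at least $k+2$ free half-edges.}
\end{equation}

\begin{lem}\label{lem:irred}
The projected chain is irreducible.
\end{lem}

\begin{proof}
If $|V|\le K$, or the condition $t\le K$ is dropped, we can delete all edges. Otherwise fix a path $F_0$ with $|V|-K$ edges of type $0$, and suppose the current skeleton contains $F\subseteq F_0$. Extend $F$ to an independent set of $|V|-K$ of its edges, and delete the others.

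If some vertex $v$ has degree at least three, add an edge of type $0$ between vertices of degree at most one in two different tree components. Then delete an edge at $v$ that is not in $F$. This gives another independent set of size $|V|-K$ and decreases $\sum_v\max(\deg v-2,0)$. So we can reach maximum degree at most two. Any missing edge of $F_0$ can then be added, and we enlarge $F$. Repeating, we arrive at $F_0$.
\end{proof}

Let $f$ be a function of the skeleton, and write $\nabla_ef(P)=f(P+e)-f(P)$. The Dirichlet form of $\cL$ is the sum of $\mu(P+e)(\nabla_ef(P))^2$ over all $P,e$ with $P,P+e\in\cX$. We split it as $E_<+E_=+E_{\rm top}$. Here $E_<$ contains the terms with $t(P)<K$, while $E_=$ and $E_{\rm top}$ contain those with $t(P)=K$ and with $|P|\le M-2$ or $|P|=M-1$, respectively. If the condition $t\le K$ is dropped, all terms belong to $E_<$.

A \emph{square} is a set $\{P,P+e,P+h,P+e+h\}\subseteq\cX$. Put
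\[
T=\sum_{\text{squares}}\mu(P+e+h)\big(\nabla_ef(P+h)-\nabla_ef(P)\big)^2 .
\]

\begin{lem}\label{lem:bochner}
We have $\sum_P\mu(P)(\cL f(P))^2\ge2T+E_<-13\lambda(E_<+E_=)$.
\end{lem}

\begin{proof}
At each corner of a square, multiply the increments of $f$ along the two sides that leave that corner. The four products sum to $(\nabla_ef(P+h)-\nabla_ef(P))^2$. Expand the left side of the lemma as a sum over ordered pairs of moves from $P$, and subtract $2T$ expanded in this way.

If $P+e$ and $P-h$ lie in $\cX$, then so does $P+e-h$. Thus an addition and a deletion always span a square, and the terms for such pairs cancel exactly. What remains is $\sum_P(I_+(P)+I_-(P))$, where
\begin{align*}
I_+(P)&=\frac1{\mu(P)}\Big(\sum_e\mu(P+e)\nabla_ef(P)\Big)^2-\sum_{e\ne h:\,P+e+h\in\cX}\mu(P+e+h)\nabla_ef(P)\nabla_hf(P),\\
I_-(P)&=\mu(P)\sum_{e\sim h}\nabla_ef(P-e)\,\nabla_hf(P-h).
\end{align*}
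In the last sum $e$ and $h$ range over the pairs that can be deleted from $P$, and $e\sim h$ means that $e=h$ or $P-e-h\notin\cX$.

\emph{Deletions.} The subsets of $P$ whose deletion leaves $t\le K$ are the independent sets of a matroid, namely the dual of a truncation of the bicircular matroid. In this matroid $\sim$ is parallelism, which is an equivalence relation. So $I_-(P)$ is a sum of squares, one for each class. If $t(P-e)<K$, then $e$ forms a class by itself. Hence $\sum_PI_-(P)\ge E_<$.

\emph{Additions.} If $|P|\ge M-1$ then $I_+(P)\ge0$, so assume $|P|\le M-2$. Let $R=S-2|P|$ be the number of free half-edges. After the balls used by $P$ are removed, the urn holds $Q\ge W-|P|\ge R/2+4$ balls. Draw four of them, forming two ordered pairs $\xi$ and $\xi'$.

For a pair $\sigma$ of free half-edges, let $\xi$ propose a type as follows. If $\sigma$ is not a loop, the type is $0$ or $1$ according to whether the first ball is white or black. If $\sigma$ is a loop, the type is $2$ when both balls are black, and otherwise nothing is proposed. Let $g_\sigma(\xi)=\nabla_ef(P)$ if the proposal is a typed pair $e$ with $P+e\in\cX$, and let $g_\sigma(\xi)=0$ otherwise. We claim that
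\[
\frac{I_+(P)}{\lambda^2\mu(P)}\ge\Big(\sum_\sigma\E g_\sigma(\xi)\Big)^2-\sum_{\sigma\cap\sigma'=\varnothing}\E\big[g_\sigma(\xi)g_{\sigma'}(\xi')\big].
\]
By exchangeability of the draws, the two sides differ only in the terms where $e$ and $h$ have type $0$ and join the same two vertices. These are subtracted on the right only. For such terms $P+e$ and $P+h$ have the same skeleton, so $\nabla_ef(P)\nabla_hf(P)\ge0$. This proves the claim.

Put $g=\sum_\sigma g_\sigma$, and $g_a=\sum_{\sigma\ni a}g_\sigma$ for each free half-edge $a$. Since $\mathbf 1_{\sigma\cap\sigma'=\varnothing}=1-|\sigma\cap\sigma'|+\mathbf 1_{\sigma=\sigma'}$, the right side above equals
\begin{equation}\label{eq:three}
\Big((\E g)^2-\E[g(\xi)g(\xi')]\Big)+\sum_a\E[g_a(\xi)g_a(\xi')]-\sum_\sigma\E[g_\sigma(\xi)g_\sigma(\xi')].
\end{equation}
The nontrivial eigenvalues of simple random walk on the Kneser graph of $2$-subsets of a $Q$-set are $-2/(Q-2)$ and $2/((Q-2)(Q-3))$ \cite[Section 9.4]{GR}. Averaging over the order within each pair, we deduce that every function $\phi$ satisfies
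\[
-\frac4R\,\E\phi^2\le\E[\phi(\xi)\phi(\xi')]-(\E\phi)^2\le\frac8{R^2}\,\E\phi^2 .
\]
Let $J=\sum_\sigma\E g_\sigma^2$. By Cauchy--Schwarz, $\E g^2\le R^2J/2$ and $\sum_a\E g_a^2\le2RJ$. So \eqref{eq:three} is at least $-(4+8+1)J$. As $\lambda\mu(P)J=\sum_e\mu(P+e)(\nabla_ef(P))^2$, we conclude that $\sum_PI_+(P)\ge-13\lambda(E_<+E_=)$.
\end{proof}

The term $E_=$ appears only with a negative sign. We control it by joining two trees, which moves us to a state where the constraint $t\le K$ is slack.

\begin{lem}\label{lem:join}
We have $13\lambda E_=\le(E_<+2T)/4$.
\end{lem}

\begin{proof}
Fix a term $(P,e)$ of $E_=$, and let $\rho\ge3K$ be the number of free half-edges in tree components of $P$. Consider the pairs of free half-edges of $P+e$ that join two different tree components of $P$, at least one of which is not touched by $e$. Let $N$ be their number.

Choose a half-edge in a tree that is untouched by $e$ and is not the tree with the most free half-edges. There are at least $3(K-3)$ choices, and then at least $\rho/2-2\ge\rho/3$ choices for its partner. So $N\ge(K-3)\rho/2$.

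Each of these pairs joins vertices that are not adjacent in $P+e$, so the weights of its two typed versions add up to $\lambda\mu(P+e)$. Let $h$ range over the typed versions of positive weight. Then
\begin{align*}
\mu(P+e)(\nabla_ef(P))^2\le\frac{4}{\lambda(K-3)\rho}\sum_h\mu(P+e+h)\Big[&(\nabla_ef(P+h))^2\\
&+\big(\nabla_ef(P+h)-\nabla_ef(P)\big)^2\Big].
\end{align*}
Here $t(P+h)=K-1$, so $(P+h,e)$ is a term of $E_<$. Given $P+h$, the value of $\rho$ is determined. Also $h$ is an edge of a tree component of $P+h$, so by \eqref{eq:free} there are at most $\rho$ possibilities for it. Each square arises at most twice. Summing gives $E_=\le4(E_<+2T)/(\lambda(K-3))$, and $52/247<1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put $\Xi=E_<+2T$. Since $13\lambda\le1/4$, the last two lemmas give $\sum_P\mu(P)(\cL f(P))^2\ge\Xi/2$ and $E_=\le\Xi/(52\lambda)$.

For a term $(P,e)$ of $E_{\rm top}$ we have $|P|\ge|V|-2>|V|-K$. So $P$ is dependent in the bicircular matroid, and some $h\in P$ has $t(P-h)=K$. Compare $\nabla_ef(P)$ with $\nabla_ef(P-h)$, using $\mu(P+e)\le\mu(P+e-h)$. There are at most $S^2$ typed pairs, so $E_{\rm top}\le4T+2S^2E_=$.

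The Dirichlet form is therefore at most $S^2\Xi/(2\lambda)$, which is at most $(S^2/\lambda)\sum_P\mu(P)(\cL f(P))^2$. Taking $f$ to be an eigenfunction shows that every nonzero eigenvalue of $-\cL$ on functions of the skeleton is at least $\lambda/S^2$. Lemma~\ref{lem:irred} completes the proof.
\end{proof}

\section{Skeletons with a fixed number of edges}\label{sec:stable}

The aim of this section is the following proposition, in which tree components are unrestricted.

\begin{prop}\label{prop:slice}
The space $\cH_m$ with weights $w$ mixes.
\end{prop}

\subsection{Moving the leaves}

In this subsection $\dseq$ is any sequence with $\ell$ leaves, and $U$ is its set of non-leaves. For $r\in\mathbb Z_{\ge0}^U$, let $g(r)$ be the number of graphs on $U$ with degrees $(d_v-r_v)$; we say that these graphs have \emph{deficiency} $r$. If $|r|=\ell$, the \emph{block} $\cB(r)$ is the set of graphs in $\cG$ in which each $v\in U$ is adjacent to exactly $r_v$ leaves. Thus $|\cB(r)|=\ell!\,g(r)/r!$. For $U'\subseteq U$, let $Z_h(U')$ be the sum of $g(r)/r!$ over the vectors $r$ supported on $U'$ with $|r|=h$.

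\begin{lem}\label{lem:blocks}
Every nonempty block mixes. If $r$ and $r'$ are near and their blocks are nonempty, then they are joined by a bounded sequence of vectors, all lying coordinatewise between $r$ and $r'$, such that consecutive blocks are linked and all the blocks have size $\gtrsim\min(|\cB(r)|,|\cB(r')|)$.
\end{lem}

\begin{proof}
A block is an image of the product of a symmetric group and the set of graphs of deficiency $r$. So it mixes by Theorem~\ref{thm:ktv} and Lemma~\ref{lem:calc}.

Choose $u,v$ with $r_u<r'_u$ and $r_v>r'_v$. Suppose $d_u-r_u>d_v-r_v$. Then in each graph of $\cB(r)$, the vertex $u$ has a neighbour $z\in U\setminus\{v\}$ that is not adjacent to $v$, and $v$ is adjacent to a leaf $x$. Switching $uz,vx$ to $vz,ux$ shows that $\cB(r+\mathbf e_u-\mathbf e_v)$ is linked to $\cB(r)$ and has size $\gtrsim|\cB(r)|$. Otherwise $d_v-r'_v>d_u-r'_u$, and we move from $r'$ to $r'+\mathbf e_v-\mathbf e_u$ in the same way. In both cases the distance decreases, and we iterate.
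\end{proof}

\begin{thm}[{\cite[Theorem 4]{AASV}}]\label{thm:aasv}
Let $\nu$ be a nonnegative function on the $k$-subsets of a finite set. Suppose that $\sum_I\nu(I)\prod_{a\in I}z_a\ne0$ whenever all $z_a$ lie in the open sector $|\arg z|<\pi/4$. Then, for some bounded $k_0$, the following walk has relaxation time $k^{O(1)}$: delete $k_0$ uniformly chosen elements, and then choose a $k$-set containing the others with probability proportional to $\nu$.
\end{thm}

In particular, the support of such a function $\nu$ mixes.

\begin{lem}\label{lem:stable}
For every $U'\subseteq U$, the sequence $(Z_{\ell+2i}(U'))_{i\in\mathbb Z}$ is log-concave and has no internal zeros. The union of the blocks $\cB(r)$ with $r$ supported on $U'$ mixes, if it is nonempty.
\end{lem}

\begin{proof}
We use a standard consequence of the theorems of Gauss--Lucas and Hurwitz. If a polynomial $p(x,y)$ has no zeros with $x$ in a domain $\Omega\subseteq\mathbb C^k$ and $\operatorname{Re}y>0$, then each of its coefficients in $y$ either vanishes identically or has no zeros in $\Omega$.

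The polynomial $\Phi(x)=\sum_rg(r)x^r/r!$, with $r$ supported on $U'$, is the coefficient of $\prod_{v\in U}y_v^{d_v}$ in
\[
\lim_{N\to\infty}\ \prod_{\{u,v\}\subseteq U}(1+y_uy_v)\prod_{v\in U'}(1+x_vy_v/N)^N .
\]
No factor vanishes when all variables have positive real part. We may assume $\Phi\not\equiv0$, and then the same is true of $\Phi$. All its monomials have degree of the same parity $\epsilon\in\{0,1\}$ as $\ell$. So $z^{-\epsilon}\Phi(z,\ldots,z)$ is a polynomial in $z^2$ whose zeros are real and nonpositive, and Newton's inequalities give the first claim.

Now replace each $x_v^k$ by the $k$th elementary symmetric polynomial in $d_v$ new variables, divided by $\binom{d_v}k$. By the Grace--Walsh--Szeg\H{o} theorem, the resulting multi-affine polynomial still has no zeros with all real parts positive. Let $\Phi_h$ be its homogeneous part of degree $h$. If all $|\arg z_a|<\pi/4$ and $\operatorname{Re}\zeta>0$, then $\sum_i\Phi_{\epsilon+2i}(z)\zeta^i\ne0$, as one sees by evaluating at $\sqrt\zeta\,z$. So $\Phi_\ell$, if nonzero, satisfies the hypothesis of Theorem~\ref{thm:aasv}.

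Taking the image, the vectors $r$ with weights $|\cB(r)|$ form a space that mixes. Lemmas~\ref{lem:blocks} and~\ref{lem:calc}(b) give the second claim.
\end{proof}

The next lemma is needed in Section~\ref{sec:final}. Its proof averages over decompositions of a symmetric difference, as in \cite{CDG}.

\begin{lem}\label{lem:exchange}
If $|r|\ge\ell\ge2$, then there are $a,b\in U$ with $r-\mathbf e_a-\mathbf e_b\ge0$ and
\[
g(r)\,Z_{\ell-2}(U)\lesssim g(r-\mathbf e_a-\mathbf e_b)\,Z_\ell(U).
\]
\end{lem}

\begin{proof}
For graphs $\Gamma,\Gamma'$ on $U$, a \emph{system} consists of a matching, at each vertex, between its edges in $\Gamma\setminus\Gamma'$ and its edges in $\Gamma'\setminus\Gamma$. Let $p(\Gamma,\Gamma')$ be the number of systems in which every matching has maximum size. The left side of the lemma is the sum of $1/(r'!\,p(\Gamma,\Gamma'))$ over all $\Gamma$ of deficiency $r$, all $\Gamma'$ of a deficiency $r'$ with $|r'|=\ell-2$, and all such systems.

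A system splits $\Gamma\triangle\Gamma'$ into alternating trails. Since $\Gamma'$ has more edges than $\Gamma$, some open trail begins and ends with edges of $\Gamma'$. Let $a,b$ be its ends. As the matchings are maximum, a vertex $v$ has exactly $\max(r_v-r'_v,0)$ unmatched edges of $\Gamma'\setminus\Gamma$, so $r-\mathbf e_a-\mathbf e_b\ge0$. Exchanging the edges of this trail between the two graphs gives graphs of deficiencies $r-\mathbf e_a-\mathbf e_b$ and $r'+\mathbf e_a+\mathbf e_b$.

The old pair is determined by the new pair, the system and one edge of the trail. The system is also a system for the new pair. Its matchings are still maximum except at $a$ and $b$, where they are at most two short. The number of systems of this kind is $\lesssim p(\Gamma,\Gamma')$. Also $r'!\approx(r'+\mathbf e_a+\mathbf e_b)!$. Summing over the new pairs and taking the best $a,b$ proves the lemma.
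\end{proof}

\subsection{Vertices of degree two}

Lemma~\ref{lem:stable} applies once we fix the number of vertices of degree two that are not on pendant paths. We must show that no value of this number is a bottleneck. We do so by comparing with skeletons that have fewer edges and with skeletons that have more, and interpolating by log-concavity.

\begin{proof}[Proof of Proposition~\ref{prop:slice}]
We may assume $m\ge1$. For a skeleton $H$ with any number of edges, put $L=|H|-D$ and $p=m+\ell-|H|\ge5$. Define
\[
w(H,j)=\kappa\,c(H)\binom{j-A+L}{L}\binom{B-j+p-2}{B-j}\qquad(A\le j\le B),
\]
and $w(H,j)=0$ for other $j$. This is log-concave in $j$ and sums to $w(H)$. Its positive values at near pairs $(H,j)$ are comparable.

\smallskip\noindent\textbf{Step 1: fixed $j$.}
Let $\dseq^{j}$ be obtained from $\dseq$ by keeping only $j$ of the vertices of degree two. Let $g_j(H)$ count the graphs on its non-leaves that have deficiency $r(H)$ and skeleton $H$. Labelling half-edges as before gives
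\[
\frac{g_j(H)}{r(H)!}\prod_{v\in V}d_v!=c(H)\,j!\sum_k\frac{\gamma_k}{k!}\,q_{j-k}.
\]
Here $\gamma_k\le k!$ is the number of two-regular graphs on $k$ vertices, and $q_s$ is the number of compositions of $s-A$ into $L$ nonnegative parts. We have $\sum_{s\le j}q_s=\binom{j-A+L}L$. If $L\ge1$ then $q_s$ is nondecreasing, and if $j\ge3$ then $\gamma_j\ge j!/(2j)$. So, unless $L=0$ and $j\in\{1,2\}$,
\begin{equation}\label{eq:wj}
w(H,j)\approx\frac{\ell!\,B!}{j!}\cdot\frac{g_j(H)}{r(H)!}.
\end{equation}
Apply Lemma~\ref{lem:stable} to $\dseq^j$ with $U'=V$, and take the image under the skeleton map. For $j\ge3$ this shows that the support of $w(\cdot,j)$ in $\cH_m$ mixes.

If $B\le2$, we take $j=B$ and note that $w(H,B)\approx w(H)$. The image can miss only skeletons with $L=0$, and each of these is near one with $L=1$. So the proposition follows from Lemma~\ref{lem:calc}(a). From now on $B\ge3$.

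\smallskip\noindent\textbf{Step 2: reduction to one dimension.}
Let $a(i,j)=\sum_{H\in\cH_{m+i}}w(H,j)$. We claim that for $3\le s'<s<s''\le B$,
\begin{equation}\label{eq:unimodal}
a(0,s)\gtrsim\alpha:=\min(a(0,s'),a(0,s'')).
\end{equation}
Given this, the pairs $(H,j)$ of positive weight with $H\in\cH_m$ and $j\ge3$ form a space that mixes, by Step 1 and Lemma~\ref{lem:calc}(b,c); the links are $(H,j)\mapsto(H,j+1)$. Its image is $\cH_m$ with weights comparable to $w$, which proves the proposition.

\smallskip\noindent\textbf{Step 3: proof of \eqref{eq:unimodal}.}
Let $j(H)$ be a value of $j$ that maximizes $w(H,j)$, and let $\cA=\{H:j(H)\le s\}$. By unimodality, $w(H,s)\ge w(H,s'')$ for $H\in\cA$, and $w(H,s)\ge w(H,s')$ for $H\notin\cA$. We may assume that $a(0,s)<\alpha/2$. Then $\cH_m\cap\cA$ and $\cH_m\setminus\cA$ both have weight at least $\alpha/2$.

Suppose $H\in\cA$ is near $H'\notin\cA$. Then $j=\max(j(H'),A(H))$ exceeds $s$ and is near $j(H')$, so
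\begin{equation}\label{eq:bdry}
w(H,s)\ge w(H,j)\gtrsim w(H',j(H'))\gtrsim w(H).
\end{equation}
We now use two spaces that contain $\cH_m$ and mix. The first is $\bigcup_{i\ge0}\cH_{m-i}$ with weights $52^iw(H)$, which mixes by Theorem~\ref{thm:gap}. The second is $\bigcup_{i\ge0}\cH_{m+i}$ with weights $w(H)/(2^ii!)$, which mixes by Theorem~\ref{thm:ktv} and Lemma~\ref{lem:skel}(a). Apply the two inequalities to the indicator of $\cA$ and use \eqref{eq:bdry}. We obtain $i,k\ge0$ with
\[
a(-i,s)\gtrsim52^{-i}\alpha,\qquad a(k,s)\gtrsim k!\,\alpha .
\]
If $i=0$ or $k=0$ we are done. Otherwise, note that by \eqref{eq:wj},
\[
a(h,s)\approx\frac{\ell!\,B!}{s!}\binom{B-s+\ell-h-2}{B-s}Z_{\ell-2h}(V),
\]
where $Z$ refers to $\dseq^s$. The right side is log-concave in $h$ by Lemma~\ref{lem:stable}. Therefore
\[
a(0,s)\gtrsim a(-i,s)^{\frac k{i+k}}\,a(k,s)^{\frac i{i+k}}\gtrsim\alpha\,\big(k!/52^k\big)^{\frac i{i+k}}\ge e^{-52}\alpha.\qedhere
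\]
\end{proof}

\section{A tail bound for the number of tree components}\label{sec:tail}

From now on $\lambda=S^{-1/100}$, and $Y_h$ is the total weight $w$ of the skeletons in $\cH_h$ with at most $K$ tree components.

\begin{lem}\label{lem:tail}
If $S$ is larger than an absolute constant, then
\[
\sum_{H:\,|H|\ge m+1}\lambda^{|H|-t(H)}w(H)\le2\lambda^{-K}\sum_{h\ge m+1}\lambda^hY_h .
\]
\end{lem}

\begin{proof}
In this proof pairings have no types, and $\bar\pi(P)$ is the sum of $\pi$ over all valid ways to assign types to $P$. By the urn description, $\bar\pi(P+e)\le\bar\pi(P)$, with equality if $e$ joins two distinct non-adjacent vertices.

Give each pairing with $|P|\ge m+1$ the mass $\nu(P)=\lambda^{|P|-t(P)}\bar\pi(P)$. Each $P$ with $t(P)>K$ will divide its mass equally among a set of targets, in such a way that every $P'$ receives at most $\nu(P')/2$. Then the pairings with $t\le K$ carry at least half of the total mass, which proves the lemma.

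Let $R$ be the number of free half-edges of $P$, and let $q=q(P)\le R$ be the number of vertices that have one. Call an edge \emph{outer} if it is a bridge with a tree on at least one side. Then $P$ has at most $2q$ outer edges. Indeed, their number is at most the number of vertices outside the $2$-core. Among these vertices, those of degree at least three are no more numerous than those of degree at most one, and every vertex of degree at most two has a free half-edge.

Suppose $t(P)>K$. Let $T$ be a tree component with the fewest free half-edges, say $\rho$ of them, so that $3\le\rho\le R/2$.

\emph{Case 1: $\rho R\ge qS^{0.05}$.} Pair a free half-edge of $T$ with one outside $T$. There are at least $qS^{0.05}/2$ targets $P'$, and $\nu(P)=S^{0.02}\nu(P')$. The new edge is outer in $P'$, and $q(P')\le q(P)$. So $P'$ receives at most $4S^{-0.03}\nu(P')$ in this way.

\emph{Case 2: $\rho R<qS^{0.05}$ and $q\le S^{0.4}$.} Here $R\le S^{0.45}$. Since $|V|\le S/3$, at least $|P|-|V|\ge S/7$ pairs lie in circuits of the bicircular matroid. Fix a free half-edge $a$ of $T$, and replace any such pair $\{b,c\}$ by $\{a,b\}$. This decreases $t$ by one and does not decrease $\bar\pi$, so $\nu(P)\le S^{0.01}\nu(P')$.

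We recover $P$ from a directed outer edge and a free half-edge of $P'$, which can be chosen in $O(S^{0.85})$ ways. So $P'$ receives $O(S^{-0.14})\nu(P')$.

\emph{Case 3: $\rho R<qS^{0.05}$ and $q>S^{0.4}$.} Here $\rho<S^{0.05}$, and $T$ has fewer than $\rho$ vertices by \eqref{eq:free}. Pair all the free half-edges of $T$ with half-edges at $\rho$ distinct vertices outside $T$. There are at least $(q-2\rho)^\rho\ge(S^{0.4}/2)^\rho$ targets, and $\nu(P)\le S^{0.02\rho}\nu(P')$.

To recover $P$, name a vertex of $T$ and explore from it, stating for each edge encountered whether it is new. Fewer than $2\rho$ edges are encountered. So $P'$ receives at most
\[
\sum_{\rho\ge3}S\,4^\rho\,(2S^{-0.38})^\rho\,\nu(P')=O(S^{-0.14})\,\nu(P').
\]
For large $S$ the three contributions add up to at most $\nu(P')/2$.
\end{proof}

\section{Combining the estimates, and removing the leaves}\label{sec:final}

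Fix a leaf $x$. For a non-leaf $u$, let $\cC^u$ be the set of graphs in $\cC$ in which $x$ is adjacent to $u$. Deleting $x$ identifies $\cC^u$, together with its switches, with $\cC_{\dseq^u}$ for a sequence $\dseq^u$ of length $n-1$. Let $\beta$ be the least size of a nonempty $\cC^u$.

\subsection{A Poincar\'e inequality with an error term}

\begin{prop}\label{prop:weak}
There are absolute constants $m_0$ and $C_0$ such that the following holds. If $\ell\ge10$, $m\ge m_0$ and $n\le S^8$, then every $f:\cC\to[0,1]$ satisfies
\[
\Var(f)\le n^{C_0}\cE(f)+n^{-3}\beta .
\]
\end{prop}

The ratio $\beta/|\cC|$ may be very small, so we first need a lower bound on $\beta$ that matches the errors we will meet.

\begin{lem}\label{lem:beta}
The number of graphs $G\in\cG$ that have a path component and satisfy $t(G)\le K+1$ is $\lesssim\beta$. In particular, $Y_{m+1}\lesssim\beta$.
\end{lem}

\begin{proof}
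Fix $u$ and such a graph $G$. After exchanging the labels of two leaves, we may assume that $x$ is an end of a path component. Let $y$ be its neighbour. If $u$ lies on this path, exchange the labels $u$ and $y$. Otherwise switch $xy$ and an edge $uu'$ to $xu$ and $yu'$. Now delete $x$ and apply Lemma~\ref{lem:retract} to $\dseq^u$. This is an $n^{O(1)}$-to-one map into $\cC^u$. The last claim follows from Lemma~\ref{lem:skel}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
We take $m_0$, and hence $S$, to be large. The constants $b$ and $k$ below do not depend on $m_0$.

\smallskip\noindent\textbf{Step 1: isolated edges are rare.}
Let $N_i=\ell!\,Z_{\ell-2i}(U)/(2^ii!)$ be the number of graphs in $\cG$ with exactly $i$ components that are single edges. Suppose that $N_1\le n^{-b}N_0$, where $b$ is a large constant. By Lemma~\ref{lem:stable}, $N_i\le n^{-b(i-1)}N_1$ for $i\ge1$.

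Given two tree components, switching a leaf edge of one with a leaf edge of the other creates an isolated edge. So a graph with $t\in\{2s,2s+1\}$ is $s$ switches away from a graph with at least $s$ isolated edges, and
\[
|\{G\in\cG:t(G)\ge4\}|\le\sum_{s\ge2}n^{4s}\cdot2n^{-b(s-1)}N_1\le4n^{8-b}N_1 .
\]
In particular, at least half of the graphs counted by $N_1$ have $t\le3$, so $N_1\lesssim\beta$ by Lemma~\ref{lem:beta}. Apply Theorem~\ref{thm:ktv} to $f^*\mathbf 1_{t\le3}$ and use \eqref{eq:extend}. This gives $\Var(f)\lesssim\cE(f)+n^{-b}\beta$, with an implicit exponent that does not depend on $b$. We fix $b$ large enough for the proposition to follow.

For the rest of the proof we may therefore assume that
\begin{equation}\label{eq:slack}
Z_{\ell-2}(U)\gtrsim Z_\ell(U)>0 .
\end{equation}

\smallskip\noindent\textbf{Step 2: the dichotomy.}
For $H\in\cH_m$, let $\bar f(H)$ be the mean of $f^*$ on $\cN(H)$. By \eqref{eq:extend} and Lemmas~\ref{lem:calc}(b) and~\ref{lem:skel}(c), for each fixed $k$,
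\begin{equation}\label{eq:fbar}
\Dir\big(\bar f|_{\{t\le k\}}\big)\lesssim\cE(f).
\end{equation}
Let $F$ be a function on a weighted space of skeletons that contains the connected members of $\cH_m$ with their weights $w$, and suppose $F=\bar f$ on these members. The same lemmas give $\Var(f)\le n^{O(1)}\cE(f)+\Var(F)$. So it suffices to bound $\Var(F)$ for one such $F$.

Apply Theorem~\ref{thm:gap}, with $M=\lfloor S/2\rfloor$, to the indicator of $\{|H|\ge m+2\}$. It shows that at least one of the following holds:
\begin{align}
\sum_{h\ge m+1}\lambda^hY_h&\lesssim\lambda^{m+1}Y_{m+1},\label{eq:up}\\
\sum_{h\le m+1}\lambda^hY_h&\lesssim\lambda^{m+1}Y_{m+1}.\label{eq:down}
\end{align}
Note also that $\lambda\le n^{-1/800}$, because $n\le S^8$.

\smallskip\noindent\textbf{Step 3: the case \eqref{eq:up}.}
Joining two tree components by an edge of type $0$ maps the skeletons in $\cH_m$ with $t>k$ to near skeletons in $\cH_{m+1}$ with $t\ge k$. By Lemma~\ref{lem:tail}, \eqref{eq:up} and Lemma~\ref{lem:beta}, the former have total weight $\lesssim\lambda^kY_{m+1}\lesssim\lambda^k\beta$. The implicit exponents do not depend on $k$.

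Apply Proposition~\ref{prop:slice} to $F=\bar f\mathbf 1_{t\le k}$. For a large enough constant $k$, the pairs that involve a skeleton with $t>k$ contribute at most $n^{-3}\beta$ to the bound on $\Var(F)$. The other pairs contribute $\lesssim\cE(f)$, by \eqref{eq:fbar}.

\smallskip\noindent\textbf{Step 4: the case \eqref{eq:down}.}
Say that $H\in\cH_{m-i}$ has \emph{depth} $i$. We work on the skeletons with $t\le K$ and depth $i\ge0$, weighted by $52^iw(H)$. On this space $\Var\lesssim\Dir_1$, by Theorem~\ref{thm:gap}. By \eqref{eq:down} and Lemma~\ref{lem:beta}, the weight at depth greater than $k$ is $\lesssim(52\lambda)^k\beta\le\lambda^{k/2}\beta$, again with an exponent independent of $k$.

We will define $F$ with values in $[0,1]$, setting $F=0$ at depth greater than $k$. Fix $k$ so large that pairs involving these depths contribute at most $n^{-3}\beta$ to the bound on $\Var(F)$, and take $m_0>k$. From now on all skeletons have depth at most $k$. It remains to define $F$ on them so that $\Dir_1(F)\lesssim\cE(f)$.

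Call $H$ \emph{open} if it is contained in some $\hat H\in\cH_m$, and \emph{blocked} otherwise. For open $H$, fix such an $\hat H$ and put $F(H)=\bar f(\hat H)$. Since $t(\hat H)\le K$ and $\hat H$ is near $H$, the pairs of open skeletons contribute $\lesssim\cE(f)$, by \eqref{eq:fbar}.

Let $H$ be blocked, of depth $i$. Then $B-A(H)<2i$, since otherwise we could add $i$ edges of positive type. Also $H$ has at most $2i$ vertices of degree at most one, since otherwise we could add $i$ disjoint edges of type $0$ among them. Call a skeleton \emph{tight} if it is blocked or at distance one from a blocked skeleton. For tight skeletons, both of these quantities are bounded.

Call a vector $r$ with $|r|=\ell$ \emph{good} if it is supported on $V$, its block is nonempty, and $d_v-r_v\le1$ for only boundedly many $v\in V$. Every tree component of a graph in $\cB(r)$ contains such a vertex $v$, so $t$ is bounded on $\cB(r)$. Let $\phi(r)$ be the mean of $f^*$ on $\cB(r)$. A vector lying between two near good vectors differs from them in boundedly many coordinates, so $t$ is bounded on its block too. Hence \eqref{eq:extend} and Lemmas~\ref{lem:calc}(b) and~\ref{lem:blocks} give
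\begin{equation}\label{eq:good}
\sum_{r\ \mathrm{good}}\ \sum_{G\in\cB(r)}(f^*(G)-\phi(r))^2+\sum_{\substack{r,r'\ \mathrm{good}\\ \mathrm{and\ near}}}\min(|\cB(r)|,|\cB(r')|)\,(\phi(r)-\phi(r'))^2\lesssim\cE(f).
\end{equation}
We now assign to each tight $H$ a good vector $\hat r(H)$ near $r(H)$, and complete the definition of $F$, so that
\begin{gather}
\sum_{H\ \mathrm{tight}:\ \hat r(H)=r}w(H)\lesssim|\cB(r)|\quad\text{for every }r,\label{eq:t1}\\
\sum_{H\ \mathrm{tight}}w(H)\big(F(H)-\phi(\hat r(H))\big)^2\lesssim\cE(f).\label{eq:t2}
\end{gather}

If $H$ is tight and open, put $\hat r(H)=r(\hat H)$. A graph in $\cN(\hat H)$ has at most $B-A(H)$ vertices of degree two on pendant paths. Moving them onto a path that represents an edge of $\hat H$ gives a near graph in $\cB(\hat r(H))$. Since $w(H)\approx|\cN(\hat H)|$, this proves \eqref{eq:t1} for the open skeletons. Together with Jensen's inequality, \eqref{eq:extend} and \eqref{eq:good}, it also proves \eqref{eq:t2} for them.

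Next consider the blocked skeletons with a given value $r$ of $r(H)$. As $B-A(H)$ is bounded, $w(H)\lesssim\kappa c(H)$. Take a typed pairing for one of them and an order on the vertices of degree two. Subdivide each pair as many times as its type, and place the remaining vertices on the first pair. This gives a graph on $U$ of deficiency $r$ with labelled half-edges, and the map is at most two-to-one. There are $g(r)\prod_{v\in V}d_v!/r!$ such labelled graphs. So these skeletons have total weight $\lesssim\ell!\,g(r)/r!$.

By \eqref{eq:slack} and at most $k$ applications of Lemma~\ref{lem:exchange}, there is $\hat r\le r$ with $|\hat r|=\ell$ and $g(\hat r)\gtrsim g(r)$. This vector is good. For all these skeletons put $\hat r(H)=\hat r$ and $F(H)=\phi(\hat r)$. Each $\hat r$ arises from $n^{O(1)}$ vectors $r$, so \eqref{eq:t1} holds. The blocked skeletons contribute nothing to \eqref{eq:t2}.

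Finally, suppose $H$ and $H'$ are at distance one and are not both open. Then both are tight, and $\hat r(H)$ is near $\hat r(H')$. Compare $F(H)$ with $F(H')$ through $\phi(\hat r(H))$ and $\phi(\hat r(H'))$. By \eqref{eq:t1}, \eqref{eq:t2} and \eqref{eq:good}, these pairs contribute $\lesssim\cE(f)$ to $\Dir_1(F)$, as required.
\end{proof}

\subsection{The induction}\label{sec:induction}

We condition on the neighbour of $x$, and control the variance between the sets $\cC^u$ by applying Proposition~\ref{prop:weak} along the heat flow, as one does with weak Poincar\'e inequalities \cite{RW}. The aim is to lose almost nothing at each conditioning step; compare \cite{CFJMYZ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove by induction on $n$ that $\tau(\dseq)\le n^C$ for a large absolute constant $C$. We may assume $|\cC|\ge2$.

\smallskip\noindent\textbf{Case 1: $\ell<10$.}
Every graph in $\cG$ has $t\le4$. So $\Var(f)\le\Var(f^*)\lesssim\cE(f)$, by Theorem~\ref{thm:ktv} and \eqref{eq:extend}. In the remaining cases $\ell\ge10$.

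\smallskip\noindent\textbf{Case 2: $m<m_0$.}
Any two connected skeletons in $\cH_m$ are near, so they form a space that mixes. Lemmas~\ref{lem:calc}(b), \ref{lem:skel}(c) and~\ref{lem:localtaylor} give $\tau(\dseq)\lesssim1$.

\smallskip\noindent\textbf{Case 3: $n>S^8$.}
Since $n\le B+2S$ and $S\ge10$, we have $B\ge S^3$. Let $\dseq'$ be obtained from $\dseq$ by keeping only $S^3$ vertices of degree two. Its length is at most $S^4\le\sqrt n$. The next paragraph applies to both $\dseq$ and $\dseq'$.

Group the connected skeletons in $\cH_m$ into classes according to their underlying multigraph. Each class has one member $H^\circ$ with no edge of type $0$. As $A,W\le S$, changing an edge from type $1$ to type $0$ multiplies the weight by at most $S\cdot W/(B-S)\le2/S$. So the members of a class whose edges of type $0$ include those of a given member $H$ have total weight at most $e^2w(H)$. Routing every member to $H^\circ$ one edge at a time shows that the class mixes. Near classes are linked, by Lemma~\ref{lem:skel}(b). Moreover $\pi\ge1-SW/B\ge1/2$ on the pairings that give $H^\circ$, so the weight of the class is proportional to $c(H^\circ)$ up to a bounded factor.

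Thus $\cC_\dseq$ and $\cC_{\dseq'}$ project onto the same space of classes, with the same weights up to scaling and bounded factors. Projecting from $\cC_{\dseq'}$ shows that $\Var\lesssim\tau(\dseq')\Dir$ on this space. Two applications of Lemma~\ref{lem:calc}(b), with Lemmas~\ref{lem:skel}(c) and~\ref{lem:localtaylor}, then give $\tau(\dseq)\lesssim1+\tau(\dseq')\le1+n^{C/2}$. The implicit exponent does not depend on $C$, so $\tau(\dseq)\le n^C$ if $C$ is large.

\smallskip\noindent\textbf{Case 4: $m\ge m_0$ and $n\le S^8$.}
Write $\tau=\tau(\dseq)$, which is finite by Theorem~\ref{thm:taylor}, and put $s=n^{C_0+3}$. We may assume $\tau\ge2s$. Let $\Delta$ be the Laplacian of the graph of switches on $\cC$, so that $\cE(f)=\langle f,\Delta f\rangle$. Let $f$ be an eigenfunction with eigenvalue $1/\tau$ and $\langle f,f\rangle=1$.

For nonempty $\cC^u$, the function $g_u=e^{-s\Delta}\mathbf 1_{\cC^u}$ takes values in $[0,1]$. By the spectral theorem, $\cE(g_u)\le|\cC^u|/s$. Since $f$ is orthogonal to the constants, Proposition~\ref{prop:weak} gives
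\[
e^{-2s/\tau}\langle f,\mathbf 1_{\cC^u}\rangle^2=\langle f,g_u\rangle^2\le\Var(g_u)\le2n^{-3}|\cC^u| .
\]
Hence $\langle f,\mathbf 1_{\cC^u}\rangle^2/|\cC^u|\le6n^{-3}$. By the law of total variance and the induction hypothesis for the sequences $\dseq^u$,
\[
1=\sum_u\Var(f|_{\cC^u})+\sum_u\frac{\langle f,\mathbf 1_{\cC^u}\rangle^2}{|\cC^u|}\le\frac{(n-1)^C}{\tau}+\frac6{n^2}.
\]
As $n\ge10$, it follows that $\tau\le(n-1)^C/(1-6/n^2)\le n^C$. This proves \eqref{eq:goal}, and with it the theorem.
\end{proof}

\end{document}
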